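# Approximate Capacity Region and Reciprocity of Gaussian Networks with Two Cooperating Transmitter-Receiver Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, the capacity region of every Gaussian network formed by two transmitter-receiver pairs is approximated to within a gap that depends only on the number of antennas. All four nodes may transmit and listen in the same band, and the channel matrices are arbitrary. Half-duplex nodes, fading known to all nodes, and noisy feedback of any output to any node are allowed. The approximation is an explicit linear program. The same program gives the exact capacity region of every linear deterministic network with two pairs. Achievability rests on relaying with almost additive hashes. The converse extracts a feasible rate split from an arbitrary code. Finally, reversing all links of a static full-duplex network is shown to preserve its capacity region to within a constant gap.

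## I. Introduction

Feedback can increase the capacity of the two-user Gaussian interference channel (IC) by an unbounded amount [2]. Quintero, Perlaza, Esnaola and Gorce [1] determined how much of this gain survives when each output returns to its own transmitter over a noisy link. They approximated that capacity region to within 4.4 bits. Among the cases they left open are feedback that reaches both transmitters, and nodes with several antennas.

Feedback is only one way in which the four nodes can help each other. Each way has been studied with its own scheme and its own genie-aided bounds. The question behind these works is what two pairs can achieve when every node may use every link.

### A. Channel-Output Feedback

The capacity region is known to within a constant gap without feedback [3], with perfect feedback [2], [4], and with noisy feedback within each pair [1], [5]. For symmetric gains, nine architectures of perfect feedback are treated in [6].

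### B. Active Feedback

A receiver may also encode what it sends back. With rate-limited feedback, the symmetric Gaussian sum-capacity is approximated in [7]. Feedback through a backward IC is studied for symmetric deterministic channels in [8], [9].

### C. Transmitter and Receiver Cooperation

In-band cooperation was studied by Høst-Madsen [10]. Prabhakaran and Viswanath approximated the sum-capacity when only the transmitters cooperate [11] or only the receivers cooperate [12], over links of equal strength in both directions. Wang and Tse approximated the whole region for the two corresponding out-of-band models [13], [14]. These authors observed that the two kinds of cooperation have almost the same capacity. Further bounds for transmitter cooperation appear in [15], [16].

Tuninetti [17] gave an outer bound for the model in which all four nodes cooperate. She noted that this bound is not tight, and that extending the weak-interference bound of [3] to this model appears very challenging. No constant-gap result for this model seems to have been published.

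### D. Contributions

One system of 39 linear inequalities in six rates is shown to describe all the one-way networks above.

1. It gives the exact capacity region of every linear deterministic network with two pairs, and linear codes suffice (Theorem 1).
2. It approximates the Gaussian capacity region to within $O(m\log m)$ bits, where $m$ is the number of antennas (Theorems 2 and 3). This includes half-duplex nodes and fading.
3. It implies that the reciprocity observed in [11]–[14] holds for every static network with two pairs (Theorem 4).

The constants are not optimized. They do not improve the small gaps known in special cases, such as that of [1].

The division into common and private messages is from [18], and cooperative private messages appear in [11], [12], [14], [15]. The scheme also draws on quantize-map-and-forward [19], its linear version [20], and interference neutralization [12], [21].

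### E. Organization of the Paper

Sections II and III give the notation and the model. Sections IV and V treat linear deterministic and Gaussian channels. Section VI concerns reciprocity, and Section VII concludes. The proofs are in the appendices.

## II. Notation

Sets of nodes are written as strings: $24=\{2,4\}$ and $2D=\{2\}\cup D$. The complement of $S$ is $\bar S$. The vector $x_S$ collects the inputs of the nodes in $S$, and $H_S$ stacks their channel matrices. For a square matrix $\Sigma$ indexed by inputs, $\Sigma_{[S]}$ is the principal block of $S$. The identity is $\mathbf I$, and $\lfloor\cdot\rceil$ rounds each coordinate to a nearest integer.

The *mirror* of a statement exchanges nodes $1\leftrightarrow2$ and $3\leftrightarrow4$, together with the user indices. Logarithms are binary, except over a finite field $\mathbb F$, where the base is $|\mathbb F|$. All $O(\cdot)$ constants are absolute unless stated otherwise.

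## III. Problem Formulation

Nodes 1 and 2 hold independent uniform messages $W_1$ and $W_2$ of rates $R_1$ and $R_2$. Node 3 must decode $W_1$, and node 4 must decode $W_2$. Each node has at least one transmit and one receive antenna. There are $n$ transmit antennas, and $m$ antennas in total.

At channel use $t\in\{1,\dots,T\}$, the inputs form $x(t)\in\mathbb R^n$, and node $v$ observes

$$Y_v(t)=H_vx(t)+Z_v(t).\tag{1}$$

The matrices are arbitrary and known, and the noise entries are independent standard Gaussians. The input $x_v(t)$ is a function of the past observations of node $v$ and of its message, if it has one. Each transmit antenna has average power at most one.

A complex antenna counts as two real ones. Rate-limited links are also covered, since a noiseless link is interchangeable with a dedicated Gaussian link of equal capacity [22].

Three further features are allowed.

- **Passive feedback.** A receive antenna may output $(gY+Z')/\sqrt{1+g^2}$. Here $Y$ is the output of an ordinary antenna at another node, $Z'$ is fresh standard Gaussian noise, and $g\in[0,\infty]$. This antenna has a row in $H_v$ like any other, but its noise is correlated with that of $Y$.
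- **Fading.** The matrices may depend on an i.i.d. state $f(t)$ from a finite set, known to all nodes before use $t$.
- **Half-duplex nodes.** Before each use, such a node decides from what it knows whether to talk or to listen. Its outputs or its inputs, respectively, are then zero, as are the corresponding rows or columns. The decisions are collected in $q(t)$.

The pair $(f,q)$ is the *mode*. A *schedule* is a distribution on modes whose $f$-marginal is the fading law. A network with one mode is *static*.

A rate pair is achievable if the error probability can be made to vanish as $T\to\infty$. The capacity region is the closure of the set of achievable pairs.

## IV. Linear Deterministic Channels

In this section the network is static, $x\in\mathbb F^n$, and $Y_v=H_vx$ with arbitrary matrices over a finite field $\mathbb F$.

### A. Capacity Region

For uniform $X$ and disjoint sets of nodes $A,B,S$, let

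$$\mathsf I(A;B|S)=I(X_A;Y_B\mid X_{\bar A},Y_S),\qquad h_S=\mathsf I(\bar S;S|\emptyset).$$

Define the subspaces

$$E(A|S)=\{x: x_{\bar A}=0,\ H_Sx=0\},\qquad N_S=E(\bar S|S).$$

Thus $N_S$ consists of the signals invisible to $S$. For a subspace $\Sigma$, let $\ell(\Sigma)=-\operatorname{codim}\Sigma$.

A *split* consists of non-negative rates with $R_i=a_i+b_i+c_i$. Consider the following inequalities, together with their mirrors:

$$a_1\le \mathsf I(1;3|24),\qquad b_1\le \mathsf I(13;2|4),\tag{2a}$$

$$a_1+b_1\le \mathsf I(12;3|4),\qquad a_1+b_1\le \mathsf I(1;23|4),\tag{2b}$$

$$R_1+c_2\le h_3,\qquad R_1+R_2\le h_{34},\tag{2c}$$

$$b_1+c_1+\mathbb 1_{\{3\in D\}}\,a_1+\sum_{r\in J}r\le g(D,J).\tag{2d}$$

In (2d), $D$ ranges over $3$, $4$ and $34$. The set $J$ ranges over all subsets of $\{b_1\}$, $\{a_2,b_2\}$ and $\{b_1,a_2,b_2\}$, respectively. With $M_{b_1}=N_4$, $M_{a_2}=N_{13}$ and $M_{b_2}=N_3$,

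$$g(D,J)=h_{2D}+\ell\Big(N_2+N_D+\sum_{r\in J}M_r\Big)-\ell(N_2+N_D).\tag{3}$$

All right-hand sides in (2) are non-negative.

**Theorem 1.** *The capacity region of a linear deterministic network is the set of pairs $(R_1,R_2)$ that have a split satisfying (2). Every point of it is approached by zero-error linear codes.*

Achievability is proved in Appendix A and the converse in Appendix B.

#### 1) Comments on the Achievability Scheme

The part of $W_1$ with rate $a_1$ is invisible to nodes 2 and 4. The part with rate $b_1$ is invisible to node 4 only. The part with rate $c_1$ is common.

Each node writes its observation as a private codeword plus a remainder. It then sends its share of that codeword plus a random linear function of its past remainders. Its estimate of the private codeword is usually wrong. However, the error depends only on the common messages, so the private signals still cancel where they should.

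#### 2) Comments on the Converse Region

Every code defines its own split, according to what nodes 2 and 4 learn about $W_1$. Inequality (2d) follows from a side signal that can be reconstructed from each of several sets of nodes. A side signal in a similar spirit is used in [14].

### B. Connections with Previous Results

Consider the first example in [12]. The direct, cross and receiver-cooperation links have 5, 2 and 1 levels, and the transmitters hear nothing. Then (2) gives $b_i=0$, $c_1+a_2\le4$ and $c_2+a_1\le4$. The split $a_i=3$, $c_i=1$ is feasible, which recovers the sum-capacity 8 found there.

## V. Gaussian Channels

For each mode, define $\mathsf I$ and $h_S$ as above, with $X\sim\mathcal N(0,\mathbf I)$ and independent unit noise on all receive antennas. Replace subspaces by covariance matrices:

$$E(A|S)=\operatorname{Cov}(X\mid X_{\bar A},Y_S),\qquad N_S=E(\bar S|S),\qquad \ell(\Sigma)=\tfrac12\log\det\Sigma.$$

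Explicitly, $E(A|S)$ is the inverse of $(\mathbf I+H_S^{\mathsf T}H_S)_{[A]}$, padded with zeros. The matrix $N_2+N_D$ is positive definite, so (3) is well defined.

Let $\mathcal R$ be the set of pairs that have a split satisfying (2) after each right-hand side is averaged over one common schedule. These conditions are linear in the split and the schedule jointly.

### A. An Achievable Region

**Theorem 2.** *There is an absolute constant $\kappa$ such that, for every $(R_1,R_2)\in\mathcal R$, the rates $(R_i-\kappa m\log m)^+$, $i=1,2$, are jointly achievable.*

The proof is in Appendix A. Real channel gains do not respect the algebra of a finite field. Linear maps are therefore replaced by hashes that are additive up to carries, and the carries cost $O(m)$ bits per use.

### B. A Converse Region

**Theorem 3.** *There is an absolute constant $\kappa$ such that $\big((R_1-\kappa m)^+,(R_2-\kappa m)^+\big)\in\mathcal R$ for every achievable pair $(R_1,R_2)$.*

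The proof is in Appendix B.

### C. The Gap and Connections with Previous Results

Together, the two theorems approximate the capacity region to within $O(m\log m)$ bits per user. The gap does not depend on the gains, the fading law or the number of modes. For single-antenna nodes it is an absolute constant.

The channel of [1] is the static case with one passive feedback link within each pair. Adding antennas and the two cross feedback links gives both open cases recalled in Section I. For the models of [7] and [11], [12], the theorems give the whole region without symmetry assumptions.

## VI. Reciprocity Between Transmitter and Receiver Cooperation

Let $H$ be the full channel matrix of a static network without passive feedback. The *reciprocal network* has matrix $H^{\mathsf T}$, so transmit and receive antennas are exchanged. In it, node 3 sends to node 1 at rate $R_1$, and node 4 sends to node 2 at rate $R_2$.

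**Theorem 4.** *A linear deterministic network and its reciprocal have the same capacity region. For every $m$ there is a finite $\gamma(m)$ such that, if $(R_1,R_2)$ is achievable in a static Gaussian network without passive feedback, then $\big((R_1-\gamma(m))^+,(R_2-\gamma(m))^+\big)$ is achievable in its reciprocal.*

The proof is in Appendix C. It does not give an explicit value of $\gamma(m)$. Reciprocity under the restriction to linear codes is due to Raja, Prabhakaran and Viswanath [23].

## VII. Concluding Remarks

The capacity region of two cooperating pairs has been characterized exactly in the linear deterministic model, and to within a constant gap in the Gaussian model. The results do not cover more than two pairs, messages in the reverse direction, or channel states unknown to the transmitters.

## Appendix A: Proof of Achievability

In this appendix, $\lambda$ denotes absolute constants and $C$ denotes constants of size $2^{O(m)}$. A set is *small* if it has at most $C$ points, and $\mathcal K$ denotes small sets. All three may change from line to line.

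**Proposition 1.** *Consider a static network whose noise vectors are i.i.d. over time, with second moment at most $\sigma^2$ on each antenna, $\sigma\ge1$. If a split satisfies (2), then the rates $(R_i-\lambda m\log2\sigma)^+$ are achievable with $\|x(t)\|\le\lambda\sqrt m$ for all $t$.*

*Proof of Theorem 2 from Proposition 1.* Fix a schedule $\pi$ and a split, and divide time into frames. A frame contains $\lfloor L\pi(f,q)\rfloor$ uses of each mode. It lasts until all of these have occurred, and for at least $L$ uses. The other uses are idle. Its mean length is $L(1+o(1))$ as $L\to\infty$.

The inputs of a frame are computed at its start. A frame is then one use of a static network with block-diagonal matrices and at most $Lm$ antennas. The right-hand sides of (2) add over blocks, so the split multiplied by $L(1-o(1))$ is feasible for this network.

Apply Proposition 1 with $\sigma=\lambda\sqrt m$, and divide the inputs by $\sigma$. The energy per frame is at most $L$, and the loss per frame is $O(Lm\log m)$. The law of large numbers for the frame lengths completes the proof. ∎

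### A. Ellipsoids and Hashes

Let $\mathcal E(\Sigma)=\{\sqrt m\,\Sigma^{1/2}u:\|u\|\le1\}$, and let

$$\mathcal N_S=\mathcal E(N_S)=\{x:x_S=0,\ \|x\|^2+\|H_Sx\|^2\le m\}.$$

The following elementary facts hold for $\rho\ge1$.

- The volume of $\mathcal N_S$ within $\{x_S=0\}$ lies between $2^{-h_S}$ and $C2^{-h_S}$.
- The set $\rho\mathcal N_S$ is covered by $C\rho^m$ translates of $\mathcal N_S$.
- The intersection of translates of $\rho\mathcal N_S$ and $\rho\mathcal N_{S'}$ lies in a translate of $3\rho\mathcal N_{SS'}$.
- $\mathcal E(\Sigma)+\mathcal E(\Sigma')\subseteq2\mathcal E(\Sigma+\Sigma')$.

A *hash* maps an integer vector $\xi$ to $\langle\Theta\xi\rangle$, the reduction of $\Theta\xi$ modulo one into $[-\frac12,\frac12)^n$. The entries of $\Theta$ are independent and uniform on $[0,1)$. For $\xi\neq0$ the value is uniform on the cube. Moreover,

$$\langle\Theta\xi\rangle-\langle\Theta\xi'\rangle-\langle\Theta(\xi-\xi')\rangle\in\{-1,0,1\}^n.\tag{4}$$

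A *layer* with *host* $E\preceq\mathbf I$ and argument $\xi$ is the vector $E^{1/2}\langle\Theta\xi\rangle$, which lies in $\mathcal E(E)$. By (4), a sum of boundedly many layers is additive in its arguments up to a small set that does not depend on the hashes.

**Lemma 1.** *Let $s$ be uniform on a unit cube centered at zero, of dimension at most $3m$. Let $\Sigma\succ0$ have dimension at most $m$. For all $F$, $w$ and $\rho\ge1$,*

$$\Pr[Fs\in w+\rho\mathcal E(\Sigma)]\le C\rho^m\,2^{\ell(\Sigma)-\ell(\Sigma+FF^{\mathsf T})}.$$

*Proof.* At the cost of a factor $C$, take $s$ standard Gaussian. An independent $\zeta\sim\mathcal N(0,\rho^2\Sigma)$ lies in $2\rho\mathcal E(\Sigma)$ with probability at least $3/4$. It therefore suffices to bound $\Pr[Fs+\zeta\in w+3\rho\mathcal E(\Sigma)]$. The density of $Fs+\zeta$ is at most $2^{-\ell(\Sigma+FF^{\mathsf T})}$, and the set has volume at most $C\rho^m2^{\ell(\Sigma)}$. ∎

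### B. Proof of Proposition 1

**Rate Splitting.** The construction is given for user 1, and user 2 uses its mirror. Set

$$u_2=\mathsf I(1;2|34),\qquad u_3=\mathsf I(1;3|24),$$

$$u_0=\mathsf I(1;2|4)-u_2=\mathsf I(1;3|4)-u_3,$$

$$e_2=\mathsf I(13;2|4)-\mathsf I(1;2|4),\qquad e_3=\mathsf I(12;3|4)-\mathsf I(1;3|4).$$

These numbers are non-negative, and $\mathsf I(1;23|4)=u_0+u_2+u_3$. There is a decomposition $b_1=b^0+b^1+b^2+b^3$ into non-negative terms with

$$b^0\le u_0,\quad b^1+b^2\le u_2,\quad a_1+b^1+b^3\le u_3,\quad b^2\le e_3,\quad b^3\le e_2.\tag{5}$$

Indeed, take $b^0=u_0$, $b^2=\min(u_2,e_3)$ and $b^3=\min(u_3-a_1,e_2)$, and take $b^1$ as large as (5) allows. The sum is

$$u_0+\min(u_2+u_3-a_1,\ u_2+e_2,\ u_3-a_1+e_3).$$

By (2a) and (2b), this is at least $b_1$. Reduce the terms as needed.

**Codebook Generation.** A *symbol of rate $r$* is an integer. It has *size $k$* if its absolute value is at most $k2^r$, and a vector of symbols has size $k$ if all its entries do.

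The message of user 1 consists of an integer $\mu_1\in[0,2^{Tc_1}]$ and a private part $w_1$. For $1\le t\le T-1$, the private part contains non-negative symbols $\alpha(t),\beta^0(t),\dots,\beta^3(t)$ of size 1 and rates $a_1,b^0,\dots,b^3$. Its symbols at other indices are zero.

The private signal $p_1(w_1,t)$ is the sum of the following seven layers.

| Layer | Host | Argument at time $t$ | At node 2 | At node 3 |
|---|---|---|---|---|
| 1 | $E(1\vert24)$ | $(\alpha,\beta^1,\beta^3)(t)$ | invisible | fresh |
| 2 | $E(1\vert34)$ | $(\beta^1,\beta^2)(t)$ | fresh | invisible |
| 3 | $E(1\vert4)$ | $\beta^0(t)$ | fresh | fresh |
| 4 | $E(12\vert4)$ | $\beta^2(t-1)$ | known | fresh |
| 5 | $E(13\vert4)$ | $\beta^3(t-1)$ | fresh | known |
| 6 | $N_{24}$ | all $\alpha(s)$, $0\le s\le t-2$ | invisible | known |
| 7 | $N_4$ | all $\beta^k(s)$, $0\le s\le t-2$ | known | known |

All seven layers lie in $\mathcal N_4$, and a layer invisible at $v$ lies in $\mathcal N_v$. Layers that are fresh or invisible at $v$ vanish on the coordinates of $v$. Layers 1–5 use hashes that do not change with time. Layers 6 and 7 use new independent hashes at every time.

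Nodes 2 and 3 *track* user 1, and nodes 1 and 4 track user 2. The arguments of the fresh layers have total rate $b_1$ at node 2 and $a_1+b_1$ at node 3.

Each node $v$ also has a *remainder* symbol $\delta$, whose rate is $h_v$ minus this total. Let $\Psi_v(\delta)$ be a time-invariant layer with host $E(\bar v|\emptyset)$ and argument $\delta$. Let $\phi$ collect the fresh symbols of $v$ and its remainder. Let $F_v(\phi)$ be the sum of its three fresh layers and $\Psi_v$.

**Lemma 2.** *The time-invariant hashes can be fixed so that the following hold for every node $v$.*

*(a) Any translate of $\rho\mathcal N_v$, $\rho\ge1$, contains $F_v(\phi)$ for at most $C\rho^m$ vectors $\phi$ of size 3.*

*(b) Given an absolute constant $\lambda_0$, there is a small set $\mathcal K$ with the following property. Every $u$ with $u_v=0$ and $\|u\|\le\lambda_0\sqrt m$ lies in $F_v(\phi)+\mathcal K+2\mathcal N_v$ for some $\phi$ of size 1.*

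*Proof.* Order the fresh layers as in the table, and put $\Psi_v$ last. Their hosts satisfy $E_1\preceq\dots\preceq E_4$. By (5), the first $k$ arguments have total rate at most $\ell(\mathbf I+H_vE_kH_v^{\mathsf T})$.

Let $\mathcal K_0$ be a symmetric small set containing the errors in the additivity of $F_v$. Count the vectors $\phi$ of size 6 with $F_v(\phi)\in\mathcal K_0+2\mathcal N_v$. This condition places $H_vF_v(\phi)$ in $H_v\mathcal K_0+2\mathcal E(\mathbf I)$. If the last nonzero argument of $\phi$ is the $k$th, Lemma 1 bounds the probability by $C2^{-\ell(\mathbf I+H_vE_kH_v^{\mathsf T})}$. Hence the expected count is at most $C$.

By Markov's inequality, one choice of hashes makes the count at most $C$ at all four nodes. Taking differences proves (a) for $\rho=1$, and covering proves it for all $\rho$.

Part (b) is Ruzsa's covering argument [24]. Let $\mathcal A$ be the image under $F_v$ of the non-negative vectors of size 1, of which there are at least $2^{h_v}$. By (a), $\mathcal A+\mathcal N_v$ has volume at least $1/C$.

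Take a maximal family of disjoint sets $\tau+\mathcal A+\mathcal N_v$ with $\tau_v=0$ and $\|\tau\|\le\lambda_0\sqrt m$. They lie in a ball of radius $\lambda\sqrt m$, so there are at most $C$ of them. By maximality, every $u$ lies in some $\tau+\mathcal A-\mathcal A+2\mathcal N_v$. Now apply (4). ∎

**Encoding.** Node $v$ keeps an estimate $\nu_v$ of the symbols of the user it tracks, initially zero. It also keeps its past remainders $\delta_v(1),\dots,\delta_v(t-1)$. At time $t$ it forms two vectors.

- The vector $k_v(t)$ is the sum of the layers known at $v$, evaluated on $\nu_v$. A transmitter adds its own $p_v(w_v,t)$.
- The vector $G_v(t)$ is a new independent hash of $(\mu_v,\delta_v(1),\dots,\delta_v(t-1))$, with the coordinates outside $v$ set to zero. Here $\mu_3=\mu_4=0$.

The node sends the $v$-coordinates of $k_v(t)+G_v(t)$. Hence $\|x(t)\|\le\lambda\sqrt m$, whatever the symbols are. The vector $u=x(t)-k_v(t)-G_v(t)$ satisfies $u_v=0$ and $\|u\|\le\lambda_0\sqrt m$ for an absolute constant $\lambda_0$.

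From $Y_v(t)$ the node computes $H_vu+Z_v(t)$. Among the vectors satisfying the same two constraints as $u$, it chooses $\hat u$ with $H_v\hat u$ closest to this value. Then $\|H_v(u-\hat u)\|\le2\|Z_v(t)\|$.

The node applies Lemma 2(b) to $\hat u$, with ties broken by a fixed rule. It writes the resulting fresh symbols into $\nu_v$ and the remainder into $\delta_v(t)$. The table shows that the known layers use only entries written earlier, or entries that remain zero.

Let $P_v(\nu,t)$ be the sum of the fresh and known layers of $v$, evaluated on $\nu$. Put $o_v=p_v(w_v,t)$ for a transmitter and $o_v=0$ for a receiver. Every transmission satisfies

$$x(t)-o_v-P_v(\nu_v,t)-G_v(t)-\Psi_v(\delta_v(t))\in\mathcal K+\lambda\big(1+\|Z(t)\|/\sqrt m\big)\mathcal N_v.\tag{6}$$

**Comparison of Two Transmissions.** Call the noise *typical* if $\sum_t\|Z(t)\|^2\le2\sigma^2mT$. Its probability of being typical tends to one. Consider two transmissions with typical noise, and let $\Delta$ denote their difference. Define

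$$z(t)=\Delta x(t)-p_1(\Delta w_1,t)-p_2(\Delta w_2,t),\qquad d_v=\Delta\delta_v.$$

If $v$ tracks user $i$, let $\eta_v=\Delta\nu_v-\Delta w_i$ on the entries that $v$ writes, and $\eta_v=0$ elsewhere.

Subtract the two instances of (6) and use (4). The layers invisible at $v$ are absorbed into $\lambda\mathcal N_v$. At a receiver, so are all layers of the other user. This gives, for all $v$ and $t$,

$$z(t)-P_v(\eta_v,t)-\tilde G_v(t)-\Psi_v(d_v(t))\in\mathcal K+\rho_t\mathcal N_v.\tag{7}$$

Here $\tilde G_v(t)$ is the hash defining $G_v(t)$, applied to $(\Delta\mu_v,d_v(1),\dots,d_v(t-1))$. The set $\mathcal K$ is fixed and small. The $\rho_t$ are positive integers with $\sum_t\rho_t\le\lambda\sigma T$.

Let $\phi_v(t)$ collect $d_v(t)$ and the entries of $\eta_v$ written at time $t$. It has size 3. A *solution* is a choice of $\Delta\mu_1$, $\Delta\mu_2$, $(\rho_t)$ and $(\phi_v(t))$ in these ranges such that, for each $t$, some $z(t)$ satisfies (7) at all four nodes. A solution is *silent* if $d_3\equiv0$ or $d_4\equiv0$.

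**Lemma 3.** *For large $T$, the expected number of silent solutions is at most $2^{\lambda Tm\log2\sigma}$.*

*Proof.* Fix $\Delta\mu_1$, $\Delta\mu_2$ and $(\rho_t)$, and build solutions one time step after another. Write $K_t$ for bounds of the form $C\rho_t^{\lambda m}$.

Given the earlier steps and all hashes, the $v$-coordinates of (7) determine $z_v(t)$ up to a small set. Given $z(t)$, Lemma 2(a) leaves at most $C\rho_t^m$ values of each $\phi_v(t)$. Thus:

$$\text{every partial solution has at most }K_t\text{ extensions at time }t.\tag{8}$$

This suffices when $\Delta\mu_1=\Delta\mu_2=0$. Otherwise, by symmetry, assume $\Delta\mu_1\ne0$. Put $c=c_1$ if $\Delta\mu_2=0$, and $c=c_1+c_2$ if not.

Consider three *streams*, labelled by rates:

- stream $b_1$ consists of the $\beta$ entries of $\eta_3-\eta_2$;
- stream $a_2$ consists of the $\alpha$ entries of $\eta_4$;
- stream $b_2$ consists of the $\beta$ entries of $\eta_4$.

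Fix the first nonzero index, possibly $\infty$, of each stream and of each of $d_2,d_3,d_4$. There are at most $(T+2)^6$ choices. Count only partial solutions compatible with the choice made.

A time $t\ge2$ is *regular* if it is at distance more than 2 from all six indices. At most 31 times are not regular.

At a regular time, each node is in one of two states. It is *active* if the argument of $\tilde G_v(t)$ is nonzero. Otherwise $\tilde G_v(t)=0$ and $d_v(t)=0$, and it is *inactive*. Node 1 is active, and the set $D$ of inactive receivers is nonempty because the solution is silent.

The hashes of time $t$ are independent of those that determine the partial solution. The claim is that

$$\text{the expected number of extensions at a regular time is at most }K_t2^{-c}.\tag{9}$$

By the argument for (8), it suffices to count the values of $\phi_v(t)$ at the inactive nodes for which some $z(t)$ exists. The index $t$ is omitted below.

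The following observation is used twice. Let $S$ be the inactive set, and condition on the hashes of layers 6 and 7. By (7), the vector $z_{\bar S}$ lies in a small set shifted by $(\tilde G_v)_{v\notin S}$, and this shift is uniform on a unit cube. The conditions at the inactive nodes confine $z$ to at most $C$ translates of $\lambda\rho\mathcal N_S$. So they can be met with conditional probability at most

$$K_t2^{-h_S}.\tag{10}$$

*Case 1: node 2 is active.* Then $S=D$. An inactive receiver of user $i$ has at most $C2^{a_i+b_i}$ values of $\phi_v$. By (10), (2c) and its mirror, the expected count is at most $K_t2^{-c_1-c_2}$.

*Case 2: node 2 is inactive.* Then $S=2D$ and $c=c_1$. Let $J$ contain the streams whose first nonzero index is below $t$. Retain $b_1$ only if $3\in D$, and retain $a_2$ and $b_2$ only if $4\in D$.

First count the candidate values. Node 2 contributes a factor $C2^{b_1}$. If $4\in D$, node 4 contributes $C2^r$ for each of its streams $r\in J$, and its other fresh symbols are zero.

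If $3\in D$, node 3 contributes $C2^{a_1+b_1}$ when $b_1\in J$. When $b_1\notin J$, the $\beta$ entries of $\eta_2$ and $\eta_3$ agree up to index $t$. The only free entries at nodes 2 and 3 are then $\alpha(t),\beta^0(t),\dots,\beta^3(t)$. In all cases the number of candidates is at most

$$C\,2^{\,b_1+\mathbb 1_{\{3\in D\}}a_1+\sum_{r\in J}r}.\tag{11}$$

Now fix a candidate. Let $y=z-P_2(\eta_2)$. If $3\in D$, also subtract from $y$ layer 6 evaluated on $\eta_3$, which lies in $\mathcal N_2$. The condition at node 2 gives

$$y\in\mathcal K+\lambda\rho\mathcal N_2.$$

Since $P_3(\eta_3)\in\lambda\mathcal N_4$ and $P_4(\eta_4)\in\lambda\mathcal N_3$, the conditions at $D$ give

$$z-\sum_{v\in D}P_v(\eta_v)\in\mathcal K+\lambda\rho\mathcal N_D.$$

Rewrite this in terms of $y$. If $D=4$, the term $P_2(\eta_2)$ is absorbed into $\lambda\mathcal N_4$. If $3\in D$, the two instances of layer 7 of user 1 combine by (4) into one layer evaluated on stream $b_1$. Layers 1–5 are constants for a fixed candidate. Therefore

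$$y\in\mathcal K+\sum_{r\in J}M_r^{1/2}s_r+\lambda\rho\mathcal N_D.$$

The $s_r$ are values of distinct time-$t$ hashes at nonzero arguments, so they are independent and uniform. The small sets do not depend on any time-$t$ hash.

The two conditions on $y$ force

$$\sum_{r\in J}M_r^{1/2}s_r\in\mathcal K+\lambda\rho\,\mathcal E(N_2+N_D).$$

This event depends only on the hashes of layers 6 and 7. Multiply its probability, bounded by Lemma 1, by (10). By (3), the candidate succeeds with probability at most $K_t2^{-g(D,J)}$. Together with (11) and (2d), this proves (9).

Finally, multiply (9) over the regular times and (8) over the others. The factor $2^{-(T-31)c}$ cancels the at most $9\cdot2^{Tc}$ choices of the nonzero common differences, up to a factor independent of $T$. There are at most $(\lambda\sigma)^T$ sequences $(\rho_t)$. By the inequality of arithmetic and geometric means, $\prod_t\rho_t\le(\lambda\sigma)^T$. This proves the lemma. ∎

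**Decoding.** Fix hashes for which the number of silent solutions is at most the bound of Lemma 3. Suppose two transmissions with typical noise give the same outputs at node 3. Then $\Delta\nu_3=0$ and $d_3\equiv0$. They therefore give a silent solution, and this solution determines $\Delta\mu_1$ and $\Delta w_1=-\eta_3$.

Hence the differences of confusable messages of user 1 lie in a set of at most $2^{\lambda Tm\log2\sigma}$ elements. Choose greedily a subset of the messages with no nonzero difference in this set, and do the same for user 2. Each subset has rate at least $R_i-\lambda m\log2\sigma-o(1)$.

Under typical noise, the outputs of each receiver determine its message uniquely within the subset. This proves Proposition 1. ∎

### C. The Linear Deterministic Case

It suffices to treat rational splits. Use several channel uses as one, so that all rates become integers. Pass also to a large extension field, whose symbols are blocks of symbols of $\mathbb F$.

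A symbol of rate $r$ is now a vector of length $r$. Each layer, each $\Psi_v$ and each $G_v$ is a uniformly random linear map into its host subspace, the host of $G_v$ being the inputs of $v$. Read $\mathcal N_S=N_S$ and $\mathcal K=\{0\}$, and replace volume by cardinality.

Lemma 1 becomes the fact that a uniform vector of a subspace $M$ lies in a given coset of $N$ with probability at most $|\mathbb F|^{\dim N-\dim(N+M)}$.

Lemma 2 becomes the statement that $H_vF_v$ is a bijection onto $H_v\{x:x_v=0\}$. For each $v$, such maps exist by (5), because the hosts are nested. Bijectivity is the non-vanishing of a determinant, so over a large field it holds at all four nodes at once. Each node then finds $\phi$ by solving linear equations, and the whole code is linear.

The proof of Lemma 3 now holds with $K_t=1$, without the constants $C$, and with no $\rho_t$ to choose. The expected number of silent solutions is thus polynomial in $T$. For a good choice of maps, the confusable differences of each message form a subspace of dimension $o(T)$. Restricting each message to a complement gives a zero-error linear code with linear decoders. ∎

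## Appendix B: Proof of the Converse

### A. A Deterministic Representation

The Gaussian noise is first simulated by the layered quantizer of Wilson [25]. Let $\Lambda$ be twice the length of a standard Gaussian vector in $\mathbb R^3$, and let $V$ be independent and uniform on $[0,1)$. For any fixed $s$, the variable

$$\Lambda(\lfloor s/\Lambda+V\rceil-V)-s$$

is uniform on $[-\Lambda/2,\Lambda/2]$ given $\Lambda$. It is therefore standard Gaussian. Use an independent pair $(\Lambda,V)$ for each noise sample.

For a feedback antenna with $g\le1$, apply this quantizer to $gY$. For $g>1$, give the node $Y$ itself, from which it can simulate its feedback signal. As in [26], the duplexing decisions are revealed: $q(t)$ is appended to every output. These changes cannot reduce the capacity region.

Let $\Omega$ contain the fading states and all simulation randomness. It is independent of the messages. All entropies below are conditioned on $\Omega$, so every signal is a function of $(W_1,W_2)$.

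After scaling by a factor between $1/\sqrt2$ and $1$, each scalar output differs from its noiseless value by a variable of bounded second moment. It also lies on a grid known from $\Omega$, and $\mathbb E\log(1+1/\Lambda)<\infty$. Consequently, given the mode, each of $Y_v(t)$ and $\lfloor H_vx(t)\rceil$ has entropy $O(m)$ given the other.

**Lemma 4.** *Let $A$ and $B$ be matrices with $O(m)$ rows, let $S$ be a set of nodes, and put $G=(\mathbf I+B^{\mathsf T}B)_{[\bar S]}$. For any random $x$,*

$$H(\lfloor Ax\rceil\mid\lfloor Bx\rceil,x_S)\le\ell\big(G+(A^{\mathsf T}A)_{[\bar S]}\big)-\ell(G)+O(m+\mathbb E\|x\|^2).$$

*Proof.* Put $u=x_{\bar S}$, and restrict $A$ and $B$ to the columns of $\bar S$. The conditioning reveals $Bu+e$, where $\|e\|^2=O(m)$. Let $\hat u=G^{-1}B^{\mathsf T}(Bu+e)$. Then $w=G^{1/2}(u-\hat u)$ satisfies $\|w\|\le\|u\|+\|e\|$.

Thus $\lfloor Ax\rceil=\mu+AG^{-1/2}w+e'$, where $\mu$ is known and $\|e'\|^2=O(m)$. With $K=\mathbf I+AG^{-1}A^{\mathsf T}$,

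$$\|K^{-1/2}(\lfloor Ax\rceil-\mu)\|\le\|w\|+\|e'\|.$$

Give the integer vector $k$ the weight $\exp(-\|K^{-1/2}(k-\mu)\|^2)$. Since $K\succeq\mathbf I$, this weight is at most $2^{O(m)}$ times the integral of $\exp(-\frac12\|K^{-1/2}(y-\mu)\|^2)$ over the unit cube around $k$. The weights therefore sum to at most $2^{\ell(K)+O(m)}$.

Entropy is at most cross-entropy with respect to the normalized weights. Since $\ell(K)=\ell(G+A^{\mathsf T}A)-\ell(G)$, the result follows. ∎

### B. Proof of Theorem 3

Fix a sequence of reliable codes. Let $\pi$ be the time average of the distribution of the mode, which is a schedule. Write $\mathbf Y_v$ for the whole output sequence of node $v$, and $\lesssim$ for inequality up to $O(mT)+o(T)$.

Each single-letter bound below is derived given the mode and then averaged. Conditioning on $q(t)$ costs at most 4 bits per entropy term. The power terms in Lemma 4 sum to $O(mT)$. Right-hand sides of (2) denote their $\pi$-averages.

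Define a split by

$$Ta_1=H(W_1|\mathbf Y_2,\mathbf Y_4,W_2),\qquad Tb_1=H(\mathbf Y_2|\mathbf Y_4,W_2),\qquad Tc_1=H(\mathbf Y_4|W_2),$$

and by the mirror of these formulas. The three terms sum to $H(W_1)=TR_1$.

**Proof of (2a)–(2c).** By Fano's inequality,

$$Ta_1\lesssim H(\mathbf Y_3|\mathbf Y_2,\mathbf Y_4,W_2),$$

$$T(a_1+b_1)\lesssim\min\{H(\mathbf Y_3|\mathbf Y_4),\ H(\mathbf Y_2,\mathbf Y_3|\mathbf Y_4,W_2)\},$$

$$T(R_1+c_2)\lesssim H(\mathbf Y_3),\qquad T(R_1+R_2)\lesssim H(\mathbf Y_3,\mathbf Y_4).$$

Expand these entropies, and the one defining $b_1$, by the chain rule over time. The past outputs of a node, with its message if it has one, determine its current input. Each term is thus at most $H(Y_B(t)|Y_S(t),x_{\bar A}(t))$, with $(A,B,S)$ as in the corresponding inequality of (2). Lemma 4 bounds this by $\mathsf I(A;B|S)+O(m+\mathbb E\|x(t)\|^2)$.

**Proof of (2d).** In each mode, put $\Sigma=N_2+N_D+\sum_{r\in J}M_r$, so that $0\prec\Sigma\preceq5\mathbf I$. Let $U(t)$ consist of $q(t)$ and $\lfloor\Sigma^{-1/2}x(t)\rceil$, and let $\mathbf U$ be the whole sequence. Define

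$$\Phi=H(\mathbf Y_2,\mathbf U|W_2)+H(\mathbf Y_D,\mathbf U)-H(\mathbf U).$$

*Lower bound on $\Phi$.* The chain rule gives

$$\Phi=H(\mathbf Y_2,\mathbf Y_D,\mathbf U|W_2)+I(\mathbf Y_D;W_2|\mathbf U)+I(\mathbf Y_D;\mathbf Y_2|\mathbf U,W_2).\tag{12}$$

The first term is $\gtrsim TR_1$ if $3\in D$. If $D=4$, it is at least $T(b_1+c_1)$.

If $N_S\preceq\Sigma$, Lemma 4 gives $H(U(t)|Y_S(t),x_S(t))=O(m+\mathbb E\|x(t)\|^2)$. Hence $\mathbf U$ has entropy $\lesssim0$ given any of the following:

- $\mathbf Y_4$, if $b_1\in J$;
- $(\mathbf Y_1,\mathbf Y_3,W_1)$, if $a_2\in J$;
- $\mathbf Y_3$, if $b_2\in J$.

If $4\in D$, the second term of (12) is $\gtrsim H(W_2|\mathbf U)$. When $b_2\in J$, this is $\gtrsim H(W_2|\mathbf Y_3,W_1)=T(a_2+b_2)$. When $a_2\in J$, it is $\gtrsim H(W_2|\mathbf Y_1,\mathbf Y_3,W_1)=Ta_2$.

If $b_1\in J$, then $3\in D$, and $H(\mathbf Y_2|\mathbf Y_D,W_2)\le H(W_1|\mathbf Y_3)=o(T)$. The third term of (12) is then $\gtrsim H(\mathbf Y_2|\mathbf U,W_2)\gtrsim Tb_1$.

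Altogether, $\Phi$ is $\gtrsim T$ times the left-hand side of (2d).

*Upper bound on $\Phi$.* Expand the three entropies over time. Fix $t$ and condition on its mode, which can only decrease the subtracted entropy. Let $F=(U(1),\dots,U(t-1))$. The $t$th term is at most

$$\big[H(U|F,x_2)+H(U|F,x_D)-H(U|F)\big]+H(Y_2|U,x_2)+H(Y_D|U,x_D).\tag{13}$$

For $S\in\{2,D\}$, let $U_S=\lfloor\Sigma_{[S]}^{-1/2}x_S\rceil$. This is a function of $x_S$, so

$$H(U|F,x_S)\le H(U|F,U_S)\le H(U|F)-H(U_S|F)+H(U_S|U).$$

Also, $H(U|F)\le H(U_2|F)+H(U_D|F)+H(U|U_2,U_D)$. The bracket in (13) is therefore at most

$$H(U|U_2,U_D)+H(U_2|U)+H(U_D|U).$$

Three applications of Lemma 4 follow, each with its error term omitted.

First, the inverse of $\Sigma_{[S]}$, padded with zeros, is $\preceq\Sigma^{-1}$. Hence

$$H(U_S|U)\le0.$$

Second, the same fact and $\mathbf I\preceq5\Sigma^{-1}$ give

$$H(U|U_2,U_D)\le-\ell(\Sigma)+\ell(\Sigma_{[2]})+\ell(\Sigma_{[D]}).\tag{14}$$

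Third, $N_S\preceq\Sigma$ implies $(\Sigma^{-1})_{[\bar S]}\preceq(\mathbf I+H_S^{\mathsf T}H_S)_{[\bar S]}$. By the Schur complement formula, $\ell((\Sigma^{-1})_{[\bar S]})=\ell(\Sigma_{[S]})-\ell(\Sigma)$. Hence

$$H(Y_S|U,x_S)\le h_S+\ell(\Sigma)-\ell(\Sigma_{[S]}).\tag{15}$$

Thus (13) is at most $h_2+h_D+\ell(\Sigma)$, up to the error terms.

To compare this with (3), let $K_S=\mathbf I+H_S^{\mathsf T}H_S+L\Pi_S$, where $\Pi_S$ projects onto the inputs of $S$. Then $K_S^{-1}\to N_S$ as $L\to\infty$. Taking this limit in

$$\det(K_2^{-1}+K_D^{-1})\det K_2\det K_D=\det(K_2+K_D)$$

gives

$$h_2+h_D+\ell(N_2+N_D)=\ell\big((2\mathbf I+H_{2D}^{\mathsf T}H_{2D})_{[\overline{2D}]}\big)\le h_{2D}+n/2.\tag{16}$$

Therefore $\Phi\lesssim Tg(D,J)$.

**Conclusion.** Along a subsequence, the splits and the schedules converge. The limit satisfies (2) and its mirror up to $O(m)$.

Subtract this slack from each of the six rates and take positive parts. In each inequality, either the left-hand side drops by at least the slack or it becomes zero. Since the right-hand sides are non-negative, the new split is feasible. ∎

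### C. The Linear Deterministic Case

No simulation is needed. Let $\Sigma$ be the corresponding sum of subspaces, and let $\Sigma_{[S]}$ be its projection onto the inputs of $S$. Take $U=x\bmod\Sigma$ and $U_S=x_S\bmod\Sigma_{[S]}$.

Then $U_S$ is a function of $U$. Whenever $N_S\subseteq\Sigma$, the variable $U$ is a function of $(x_S,Y_S)$. Each use of Lemma 4 is replaced by the bound of an entropy by the dimension of its support. This gives (2a)–(2c), (14) and (15) with no error terms.

In place of (16), the dimension formula for $N_2\cap N_D=N_{2D}$ gives $h_2+h_D+\ell(N_2+N_D)=h_{2D}$. Only the $o(T)$ terms remain, and Theorem 1 follows. ∎

## Appendix C: Proof of Theorem 4

**Linear Deterministic Networks.** The transposition argument of [23] is recalled. Stack all times, and let $\mathbf H$ denote the stacked channel. A zero-error linear code has the form

$$x=Ly+Pw,\qquad y=\mathbf Hx,\qquad w=Qy,$$

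where $L$ is strictly causal and acts separately at each node. Thus $Q\mathbf H(\mathbf I-L\mathbf H)^{-1}P=\mathbf I$. Transposing gives

$$P^{\mathsf T}\mathbf H^{\mathsf T}(\mathbf I-L^{\mathsf T}\mathbf H^{\mathsf T})^{-1}Q^{\mathsf T}=\mathbf I.$$

After time is reversed, this is a code of the same rates for the reciprocal network. By Theorem 1, the two capacity regions are equal.

The two regions defined by (2) are then also equal for real matrices, with dimensions in place of entropies. Indeed, all right-hand sides are determined by the ranks of finitely many block matrices built from the channel entries and $0,\pm1$. Take the ring generated by these entries and by the inverses of the nonzero minors. Its quotient by a maximal ideal is a finite field, over which all these ranks are preserved.

**Gaussian Networks.** Fix the antenna numbers. Let $r(H)$ be the vector of right-hand sides of (2), and let $r'(H)$ be that of the reciprocal network.

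For a rational vector $w\ge0$, let $\sigma_w(r)$ be the maximum of $w_1R_1+w_2R_2$ subject to (2). By linear programming duality, $\sigma_w$ is a minimum of finitely many rational linear forms.

The regions are closed under decreasing either rate. Fourier-Motzkin elimination therefore shows that a fixed finite set of such vectors $w$ describes all of them. By Theorems 2 and 3, it suffices to bound

$$\sigma_w(r(H))-\sigma_w(r'(H))\tag{17}$$

from above for each $w$, uniformly in $H$.

Each entry of $r$ and $r'$ is half the logarithm of a positive rational function of $H$. The base-2 exponential of (17) is thus semialgebraic. By the curve selection lemma and Puiseux's theorem [27], a semialgebraic function that is unbounded above tends to infinity along a curve whose coordinates are Laurent series, convergent for small $\varepsilon>0$. Suppose that $H(\varepsilon)$ is such a curve for (17).

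Let $\mathcal O$ be the ring of convergent real power series in $\varepsilon$, and choose $L$ so that $\varepsilon^LH$ has entries in $\mathcal O$. Define a real linear deterministic network as follows. Each input lies in $\mathcal O/\varepsilon^L\mathcal O$, each output lies in $\varepsilon^{-L}\mathcal O/\mathcal O$, and the channel is multiplication by $H$. Let $r_0$ be its vector of right-hand sides. The claim is that

$$r(H(\varepsilon))=r_0\log(1/\varepsilon)+O(1),\tag{18}$$

where $O(1)$ now means bounded as $\varepsilon\to0$.

Put each submatrix of $H$ in Smith normal form over $\mathcal O$. The changes of basis and their inverses stay bounded as $\varepsilon\to0$. This proves (18) for the terms $\mathsf I(A;B|\emptyset)$, and hence for

$$\mathsf I(A;B|S)=\mathsf I(A;BS|\emptyset)-\mathsf I(A;S|\emptyset).$$

It also shows that $N_S$ and $B_SB_S^{\mathsf T}$ dominate each other up to bounded factors. Here $B_S$ is a basis matrix of the module

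$$\Lambda_S=\{u\in\mathcal O^n:u_S=0,\ H_Su\text{ has entries in }\mathcal O\}.$$

By the Cauchy-Binet formula, each sum of covariances in (3) satisfies

$$\ell\Big(\sum_SN_S\Big)=-\dim_{\mathbb R}\Big(\mathcal O^n\Big/\sum_S\Lambda_S\Big)\log(1/\varepsilon)+O(1).$$

Since $\Lambda_2+\Lambda_D\supseteq\varepsilon^L\mathcal O^n$, this dimension is the codimension of the corresponding sum of subspaces in the deterministic network. This proves (18).

The coefficient of $\varepsilon^{-1}$ in a product gives a perfect pairing between $\mathcal O/\varepsilon^L\mathcal O$ and $\varepsilon^{-L}\mathcal O/\mathcal O$. Under it, multiplication by $H^{\mathsf T}$ is the adjoint of multiplication by $H$. Hence (18) also holds for $r'$, with the vector $r_0'$ of the reciprocal deterministic network.

The first part of the proof gives $\sigma_w(r_0)=\sigma_w(r_0')$. Since $\sigma_w$ is homogeneous and Lipschitz, (17) stays bounded along the curve. This is a contradiction. There are finitely many antenna configurations for each $m$, so Theorem 4 follows. ∎
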